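\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Bern}{\mathrm{Bern}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\loss}{\mathrm{loss}}

\title{Recovery thresholds for hidden nearest neighbor graphs\\ with large width and arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $2k$-nearest neighbor (NN) graph is hidden in a complete graph on $n$ vertices. Its edges have weights drawn from $P_n$, and all other edges have weights drawn from $Q_n$. Under regularity assumptions, Ding, Wu, Xu and Yang found the threshold for exact recovery when $k=n^{o(1)}$ and for almost exact recovery when $k=o(\log n/\log\log n)$. They left larger $k$ open. We solve both problems for arbitrary $P_n$ and $Q_n$.
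(1) For $2\le k\le (n-5)/2$, exact recovery is possible if and only if $n\rho_n\to0$, where $\rho_n$ is the Bayes error of a test involving four weights. For $3\le k\le(n-6)/2$, the optimal success probability is $e^{-n\rho_n}+O(n^{-1/4})$. Both ranges are best possible.
(2) For all $k=o(n)$, we characterize almost exact recovery to first order. Under the earlier regularity assumption, the threshold is $kD(P_n\|Q_n)=\log(n/k)$. We also settle the case of linear $k$.
\end{abstract}

\section{Introduction}

The ring lattice, in which every vertex is joined to the $k$ closest vertices on either side, is the backbone of the small-world model of Watts and Strogatz \cite{WS}. It also describes the links between nearby fragments in genome scaffolding \cite{BDTWX,DWXY}. In both settings one sees noisy pairwise data and wants to find the ring. We study the following formulation, due to Ding, Wu, Xu and Yang \cite{DWXY}.

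Take $\Z_n$ as the vertex set, let $\|u-v\|$ be the cyclic distance, and identify graphs with their edge sets. A \emph{$2k$-NN graph} is a graph of the form
\[
x=\{uv: 1\le\|\phi(u)-\phi(v)\|\le k\},
\]
where the \emph{position map} $\phi$ is a permutation of $\Z_n$. Let $\calX$ be the set of these graphs.

\begin{definition}[Hidden $2k$-NN graph recovery]
An unknown $x^*\in\calX$ generates independent weights $w_e$, one for each pair of vertices. The law of $w_e$ is $P=P_n$ if $e\in x^*$ and $Q=Q_n$ otherwise. The task is to estimate $x^*$ from $w$, knowing $k$, $P$ and $Q$.
\end{definition}

\begin{definition}[Exact and almost exact recovery]
An estimator $\hat x$, which may be any graph, achieves \emph{exact recovery} if $\sup_{x^*}\Pp\{\hat x\ne x^*\}\to0$. It achieves \emph{almost exact recovery} if $\sup_{x^*}\E|\hat x\triangle x^*|=o(nk)$.
\end{definition}

Write $\alpha_n=-2\log\int\sqrt{dP\,dQ}$, and let $D(P\|Q)$ be the Kullback--Leibler divergence. In \cite{DWXY} the exact recovery threshold is located at $2\alpha_n=\log n$ for $2\le k\le n^{o(1)}$. The almost exact recovery threshold is located at $kD(P\|Q)=\log n$ for $k=o(\log n/\log\log n)$. In each theorem one direction needs an assumption on $(P,Q)$, and the thresholds for larger $k$ are stated there as open problems.

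Our answer for exact recovery is expressed through
\[
\rho_n=\tfrac12\Big(1-\mathrm{TV}\big(P^{\otimes2}\otimes Q^{\otimes2},\,Q^{\otimes2}\otimes P^{\otimes2}\big)\Big).
\]
This is the Bayes error for deciding the order of two consecutive vertices when all other positions are known. The following results hold for arbitrary $P$ and $Q$.
\begin{itemize}
\item \emph{Exact recovery, $2\le k\le(n-5)/2$.} The minimax error probability is within absolute constant factors of $\min\{1,n\rho_n\}$. In particular, the first-order threshold stays at $2\alpha_n=\log n$ throughout this range. Except at the two endpoints, the optimal success probability is $e^{-n\rho_n}+o(1)$.
\item \emph{Almost exact recovery, $k=o(n)$.} Let $h=\log(n/k)$, and cap every log likelihood ratio at $h$. Up to a factor $1+o(1)$ in $h$, recovery is possible exactly when the true edges meeting each vertex set $S$ have total capped log likelihood ratio at least $h|S|-o(nh)$. Under the assumption of \cite{DWXY}, this gives the threshold $kD(P\|Q)=\log(n/k)$.
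\item \emph{Almost exact recovery, $k/n$ bounded away from $0$ and $1/2$.} Recovery is possible if and only if $n\alpha_n\to\infty$.
\end{itemize}

For unweighted graphs, with $P=\Bern(p)$, $Q=\Bern(q)$ and $p>q$, the condition for exact recovery becomes $1-p+q=o(n^{-1/2})$. In the small-world parametrization $q=2\epsilon k/(n-1)$, $p=1-\epsilon+q$, it reads $\epsilon=o(n^{-1/2})$.

Exact recovery for $k=1$ has the different threshold $\alpha_n=\log n$ \cite{BDTWX}. For $k\ge2$ the closest result is that of \cite{DWXY}, whose sufficient condition is $2\alpha_n-\log n-17\log k\to\infty$. For almost exact recovery, Hou and Liu \cite{HL} extended the Kullback--Leibler threshold to general sparse families, under a regularity condition on R\'enyi divergences. For $2k$-NN graphs their sparsity condition requires $k=o(\log n)$. Bernoulli weights with large $k$ were studied in \cite{CLR}, with nonmatching bounds. Mao, Wein and Zhang \cite{MWZ} treated a version with independent latent positions, up to logarithmic factors. Our criterion for exact recovery is analogous to that of \cite{MNS} for planted bisection. Our criterion for almost exact recovery is in the spirit of the variational formula of \cite{LPRZ} for subgraphs planted in $G(n,p)$.

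All of our results are information-theoretic, and the estimators use exhaustive search. Throughout, $C$ is an absolute constant that may change from line to line, and ``whp'' means with probability tending to one.

\section{Exact recovery}

Let $L_e=\log\frac{dP}{dQ}(w_e)\in[-\infty,\infty]$. We write $X,X_1,X_2,\dots$ for independent copies of $L_e$ under $P$, and $Y,Y_1,Y_2,\dots$ for independent copies under $Q$. Almost surely $X>-\infty$ and $Y<\infty$.

The maximum likelihood estimator (MLE), with ties broken uniformly, is Bayes for the uniform prior on $\calX$. By symmetry its risk is constant. Its error probability is therefore the minimax risk
\[
\calR_n=\inf_{\hat x}\sup_{x^*}\Pp\{\hat x\ne x^*\}.
\]

\begin{theorem}[Exact recovery]\label{thm:exact}
Let $n\ge100$, and let $P,Q$ be arbitrary.
\begin{itemize}
\item If $2\le k\le(n-5)/2$, then
\begin{equation}\label{eq:main}
1-e^{-n\rho_n/13}\le\calR_n\le Cn\rho_n .
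\end{equation}
Hence exact recovery is possible if and only if $n\rho_n\to0$, and the MLE then achieves it.
\item If $3\le k\le(n-6)/2$, then
\begin{equation}\label{eq:window}
\big|\,1-\calR_n-e^{-n\rho_n}\big|\le Cn^{-1/4}.
\end{equation}
\end{itemize}
\end{theorem}

Let $g=\min\{2k,\,n-2k-1\}$ be the degree of the sparser of $x^*$ and its complement. The two ranges in the theorem are $g\ge4$ and $g\ge5$. Remark~\ref{rmk:range} shows that neither can be enlarged.

Put $W=Y_1+Y_2-X_1-X_2$. The two hypotheses defining $\rho_n$ are exchanged by a permutation of coordinates, so
\begin{equation}\label{eq:rho}
\rho_n=\Pp\{W>0\}+\tfrac12\Pp\{W=0\}=\tfrac12\E\min\{1,e^W\}.
\end{equation}
This gives, for example, the following.
\begin{itemize}
\item For $P=\mathcal N(\theta,1)$ and $Q=\mathcal N(0,1)$, we have $\rho_n=\Pp\{\mathcal N(0,1)>|\theta|\}$. Exact recovery is possible if and only if $\theta^2-2\log n+\log\log n\to\infty$.
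\item For $P=\Bern(p)$ and $Q=\Bern(q)$ with $p>q$, we have $W\ge0$ exactly when at least two of the four weights disagree with $x^*$. Hence $\rho_n\asymp(1-p+q)^2$.
\end{itemize}

If $\rho_n=0$, then $P$ and $Q$ are mutually singular and the theorem is trivial. We assume $\rho_n>0$ in this section.

\begin{lemma}\label{lmm:moments}
We have $2\rho_n\le e^{-2\alpha_n}\le C\rho_n\log^4(1/\rho_n)$. Moreover, $\Psi=\E e^{5Y/9}=\E e^{-4X/9}$ satisfies $\Psi^{9/5}\le C\rho_n^{2/5}$.
\end{lemma}

\begin{proof}
The first inequality follows from $\min\{1,e^W\}\le e^{W/2}$. For $j\in\Z$, let $p_j=\Pp\{j\le X<j+1\}$ and $q_j=\Pp\{j\le Y<j+1\}$. Then $e^jq_j\le p_j\le e^{j+1}q_j$. By \eqref{eq:rho}, $2\rho_n\ge e^{-2}p_j^2q_j^2$, so $p_jq_j\le\beta:=e\sqrt{2\rho_n}$. By Cauchy--Schwarz,
\[
e^{-\alpha_n/2}\le\sum_j\sqrt{p_jq_j}\le\sum_j\min\{\beta,e^{1-|j|}\}^{1/2}\le C\sqrt\beta\,\log(1/\rho_n).
\]
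Also $p_j^2\le\beta e^{j+1}$. Splitting the next sum at $j=\log(1/\beta)$ gives
\[
\Psi\le\sum_je^{-4j/9}\min\{1,\beta e^{j+1}\}^{1/2}\le C\beta^{4/9}.\qedhere
\]
\end{proof}

Together with Theorem~\ref{thm:exact}, this removes both the term $17\log k$ and the distributional assumption from \cite[Theorem 1]{DWXY}.

\begin{corollary}
For $2\le k\le(n-5)/2$, the condition $2\alpha_n-\log n\to\infty$ is sufficient for exact recovery, and $2\alpha_n-\log n+4\log\log n\to\infty$ is necessary.
\end{corollary}

\subsection{Proof of correctness of MLE for exact recovery}

Let $x^*$ have the identity as its position map. As in \cite{DWXY}, the \emph{difference graph} $G(x)$ has red edges $x^*\setminus x$ and blue edges $x\setminus x^*$. At each vertex the red and blue degrees agree. The log likelihood ratio of $x$ against $x^*$ is
\[
\Lambda(x)=\sum_{e\text{ blue}}L_e-\sum_{e\text{ red}}L_e\in[-\infty,\infty).
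\]

Exchanging the vertices $i$ and $i+1$ in $x^*$ produces the \emph{swap cycle} $C_i$, with
\[
\text{red edges }\{i-k,i\},\ \{i+1,i+k+1\},\qquad\text{blue edges }\{i-k,i+1\},\ \{i,i+k+1\}.
\]
Its log likelihood ratio $W_i$ has the law of $W$. Every vertex lies on four swap cycles, so $C_i$ shares a vertex with at most $12$ others. Distinct cycles $C_i$ and $C_j$ share an edge only if $j-i\in\{\pm k,\pm(k+1)\}$. Since $2k+2<n$, they then share exactly one.

If $i$ and $i+1$ are isolated in $G(x)$, then exchanging them in $x$ adds $C_i$ to the difference graph. If $C_i$ is a component of $G(x)$, the same exchange deletes that component. Call $x$ \emph{reduced} if no component of $G(x)$ is a swap cycle. Every $x\in\calX$ thus has a decomposition
\begin{equation}\label{eq:decomp}
\Lambda(x)=\Lambda(x')+\sum_{i:\ C_i\text{ is a component of }G(x)}W_i,
\end{equation}
where $x'\in\calX$ is reduced and may equal $x^*$.

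Let $\calX_\Delta$ be the set of $x\in\calX$ with $\Delta$ red edges, and let $\calX^\circ_\Delta$ be the set of its reduced members. Let $R(x)$ be the set of red edges if $g=2k$, and the set of blue edges otherwise. Let $N_\Delta(R)$ be the number of $x\in\calX^\circ_\Delta$ with $R(x)=R$. The next lemma is proved in Section~\ref{sec:count}.

\begin{lemma}\label{lmm:count}
Let $n\ge100$, $g\ge4$ and $\Delta\ge1$.
\begin{enumerate}
\item[(i)] $|\calX_\Delta|\le(Cn)^{\Delta/2}$.
\item[(ii)] $\calX^\circ_1=\calX^\circ_2=\emptyset$, and $\sum_RN_\Delta(R)^{4/5}\le(Cn)^{2\Delta/5}$.
\item[(iii)] If $g\ge5$, then $|\calX^\circ_\Delta|\le(Cn)^{2\Delta/5}$.
\end{enumerate}
\end{lemma}

Part (i) improves the bound $2(Ck^{17}n)^{\Delta/2}$ of \cite{DWXY}. Parts (ii) and (iii) are what we need for a necessary and sufficient condition.

\begin{proof}[Proof of the upper bound in \eqref{eq:main}]
Let $\calF$ be the event that $\Lambda(x)\ge0$ for some reduced $x\ne x^*$. By \eqref{eq:decomp} and \eqref{eq:rho}, $\calR_n\le2n\rho_n+\Pp(\calF)$.

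We bound $\Pp(\calF)$ by Gallager's device of raising a union bound to a fractional power \cite{Gal}. Suppose $g=2k$. Fix a set $R$ of $\Delta$ red edges and condition on $T=\sum_{e\in R}L_e$. The probability that one of the $N=N_\Delta(R)$ associated graphs has $\Lambda(x)\ge0$ is at most
\[
\min\{1,N\Psi^\Delta e^{-5T/9}\}\le(N\Psi^\Delta)^{4/5}e^{-4T/9}.
\]
The right side has mean $N^{4/5}\Psi^{9\Delta/5}$, which is at most $N^{4/5}(C\rho_n)^{2\Delta/5}$ by Lemma~\ref{lmm:moments}. If $g\ne2k$, the same bound follows by exchanging the two colors and the roles of $P$ and $Q$; this leaves $\rho_n$ unchanged. Lemma~\ref{lmm:count}(ii) now gives
\[
\Pp(\calF)\le\sum_{\Delta\ge3}(Cn\rho_n)^{2\Delta/5}.
\]
This is $O(n\rho_n)$ if $Cn\rho_n\le1/2$. Otherwise the claimed bound is trivial.
\end{proof}

\subsection{Information-theoretic lower bound and the critical window}

\begin{proof}[Proof of the lower bound in \eqref{eq:main}]
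Greedily choose at least $n/13$ vertex-disjoint swap cycles, and perform each swap independently with probability $1/2$. Under this prior, the problem splits into independent binary tests, each with Bayes error $\rho_n$. No estimator succeeds with probability greater than $(1-\rho_n)^{n/13}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:window}]
We may assume that $n$ is large. If $n\rho_n\ge13\log n$, then $1-\calR_n$ and $e^{-n\rho_n}$ are both at most $1/n$. Otherwise Lemma~\ref{lmm:moments} gives $e^{-2\alpha_n}\le C(\log n)^5/n$. Since $\E e^{\Lambda(x)/2}=e^{-\alpha_n\Delta}$ for $x\in\calX_\Delta$, Lemma~\ref{lmm:count}(iii) yields
\[
\Pp(\calF)\le\sum_{\Delta\ge3}(Cn)^{2\Delta/5}e^{-\alpha_n\Delta}=O(n^{-1/4}).
\]
Two swap cycles share at most one edge, and $\E e^{Y}\le1$ and $\E e^{-X}\le1$. So for $i\ne j$,
\begin{equation}\label{eq:pair}
\Pp\{W_i\ge0,\,W_j\ge0\}\le\E e^{(W_i+W_j)/2}\le e^{-3\alpha_n}.
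\end{equation}
Thus, outside an event of probability $O(n^{-1/4})$, the event $\calF$ fails and the cycles with $W_i\ge0$ are vertex-disjoint.

In that case, the MLE fails if some $W_i>0$. If no $W_i$ is positive, then by \eqref{eq:decomp} the maximizers of the likelihood correspond to the subsets of $\{i:W_i=0\}$. Toss a fair coin for each $i$. Let $A_i$ be the event that $W_i>0$, or that $W_i=0$ and coin $i$ shows heads. We have shown that
\[
1-\calR_n=\Pp\{\text{no }A_i\text{ occurs}\}+O(n^{-1/4}).
\]
Each $A_i$ has probability $\rho_n$, and it is independent of the family formed by all but four of the other events. The Chen--Stein bound \cite[Theorem 1]{AGG} states that $|\Pp\{\text{no }A_i\text{ occurs}\}-e^{-n\rho_n}|\le b_1+b_2$. Here $b_1$ sums $\Pp(A_i)\Pp(A_j)$ over ordered dependent pairs, including $i=j$, and $b_2$ sums $\Pp(A_i\cap A_j)$ over those with $i\ne j$. We have $b_1\le5n\rho_n^2$, and $b_2\le4ne^{-3\alpha_n}$ by \eqref{eq:pair}. Both are $O(n^{-1/4})$.
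\end{proof}

\begin{remark}[The ranges of $k$ are optimal]\label{rmk:range}
Give weight $1$ to the edges of the sparser of $x^*$ and its complement, and $\Bern(\epsilon)$ weights to all other pairs. Then $\rho_n=\epsilon^2/2$. Every likelihood is at most $\epsilon^{-gn/2}$ times that of $G(n,\epsilon)$, so
\[
1-\calR_n\le\epsilon^{-gn/2}/|\calX|.
\]
Here $|\calX|=(n-1)!/2$ for $g\ge2$, and $|\calX|=(n-1)!!$ for $g=1$. For $1\le g\le3$, the choice $\epsilon=n^{-3/5}$ gives $n\rho_n\to0$ but $\calR_n\to1$. For $g=4$, the choice $\epsilon^2=3/n$ gives $n\rho_n=3/2$ but $\calR_n\to1$, so \eqref{eq:window} fails.
\end{remark}

\subsection{Counting difference graphs}\label{sec:count}

Throughout this subsection $n\ge100$ and $g\ge4$. Let $x$ have position map $\phi$. Composing $\phi$ with an \emph{isometry} $v\mapsto\pm v+c$ does not change $x$.

The closed neighborhood of $v$ is the arc $B(v)=[v-k,v+k]$ in $x^*$, and it is $N(v)=\phi^{-1}(B(\phi(v)))$ in $x$. Let $r(v)=|B(v)\setminus N(v)|$ be the red degree of $v$, and write $r(K)=\sum_{v\in K}r(v)$. For $x\in\calX_\Delta$ we have $r(\Z_n)=2\Delta$. Call $v$ \emph{clean} if $r(v)=0$ and \emph{dirty} otherwise.

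Put $m=\min\{2k+1,n-2k-1\}\ge4$. Then $|B(u)\setminus B(v)|=\min\{\|u-v\|,m\}$. Since $|A\setminus A'|$ is a metric on sets of equal size,
\begin{equation}\label{eq:metric}
\Big|\min\{\|u-v\|,m\}-\min\{\|\phi(u)-\phi(v)\|,m\}\Big|\le r(u)+r(v).
\end{equation}
We use two facts repeatedly.
\begin{enumerate}
\item[(F1)] If $u,v$ are clean and one of $\|u-v\|$ and $\|\phi(u)-\phi(v)\|$ is less than $m$, then the two are equal. In particular, $\phi$ agrees with an isometry on each arc of clean vertices.
\item[(F2)] If $v$ is clean and $\phi(v)=v$, then $\phi$ maps $B(v)$ onto itself.
\end{enumerate}

Say that two dirty vertices are \emph{linked} if their difference lies in $\{0,k,-k\}+[-6,6]$. A \emph{cluster} is a connected component of this relation. A vertex has at most $38$ potential links, whatever the value of $k$. This is why no power of $k$ enters our bounds.

\begin{lemma}\label{lmm:cluster}
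Let $K$ be a cluster with $r(K)\le4$. Then $r(K)=4$, and one of the following holds:
\begin{enumerate}
\item[(a)] $K$ is the vertex set of a component of $G(x)$ that is a swap cycle;
\item[(b)] $k=2$, and $K=N(z)\setminus\{z\}$ for a vertex $z$ with $r(z)=4$.
\end{enumerate}
\end{lemma}

\begin{proof}
First suppose that $k=2$ and $K$ consists of four consecutive vertices, say $K=[1,4]$. Then $r=1$ on $K$, and the arcs $[-5,0]$ and $[5,10]$ are clean. Normalize $\phi$ to be the identity on $[-5,0]$. By (F2), it preserves $B(-1)\setminus B(-2)=\{1\}$ and $B(0)\setminus B(-1)=\{2\}$. By the symmetric argument, $\phi$ agrees with an isometry on $[3,10]$.

Since $r(2)=1$, one of $\phi(3),\phi(4)$ lies in $\{3,4\}$. Position $2$ is already taken, so this isometry is $v\mapsto v$ or $v\mapsto v+1$. The former would make vertex $2$ clean. In the latter case, $z=\phi^{-1}(3)$ lies outside $[-5,10]$ and has neighbors $1,2,3,4$ in $x$. This is (b). We exclude this case from now on and prove (a).

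\medskip\noindent\textbf{Step 1: $\phi$ acts locally.}
Let $J$ be a maximal subset of $K$ connected by steps of length at most $6$, and let $a,b$ be its ends. Then $b-a\le18$, and the dirty vertices of $I=[a-6,b+6]$ are exactly those in $J$. We treat $I$ as an interval of integers. For $v\in J$, let $t(v)$ be the distance from $v$ to the nearest clean vertex. We claim that successive clean vertices of $I$ are at distance less than $m$, and that
\begin{equation}\label{eq:local}
r(v)+t(v)<\min\{m,6\}\qquad(v\in J).
\end{equation}
Both the gaps and the numbers $r(v)+t(v)$ are at most $r(J)+1$. This proves the claim when $m\ge6$. Two cases remain.
\begin{itemize}
\item If $n-2k-1\le5$, the ends of every blue edge are linked, so at most two blue edges meet $K$. As $k>18$, each has at most one end in $J$. Hence $r(J)\le2$, which suffices.
\item If $k=2$, then $m=5$ and the ends of every red edge are linked. At most two red edges meet $K$, so $r(v)\le2$. No four consecutive vertices of $I$ are dirty, so the gaps are at most $4$ and $t(v)\le2$.
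\end{itemize}

By (F1), $\phi$ preserves the distance between successive clean vertices of $I$. It cannot reverse direction between two successive gaps $d,d'$. If it did, two clean vertices at distance $d+d'$ would be mapped to distance $|d-d'|<m$, contradicting (F1). We may therefore normalize $\phi$ to fix every clean vertex of $I$.

By \eqref{eq:metric} and \eqref{eq:local}, each $v\in J$ is mapped within distance $5$ of its nearest clean vertex, which lies in $[a-1,b+1]$. So $\phi(v)\in I$, and therefore $\phi(J)=J$.

\medskip\noindent\textbf{Step 2: $K$ spans an alternating $4$-cycle.}
Let $T=[a+k,b+k+1]\cup[a-k-1,b-k]$. This is the set of $y$ for which the truth of ``$y\in B(u)$'' varies as $u$ ranges over $[a-1,b+1]$. Since all gaps are less than $m$, it is also the union of the sets $B(c)\triangle B(c')$ over successive clean $c,c'\in[a-1,b+1]$. Hence $\phi(T)=T$ by (F2). For $v\in J$ and $y\notin T$,
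\[
y\in B(v)\iff y\in B(a-1)\iff\phi(y)\in B(a-1)\iff\phi(y)\in B(\phi(v)).
\]
So every edge of $G(x)$ at $v$ ends in $T$. Every dirty vertex of $T$ lies in $J$ or is linked to $J$. Since $J$ was arbitrary, no edge of $G(x)$ leaves $K$.

Thus $K$ spans at most two red edges. Red and blue degrees agree, and no pair has both colors. It follows that $K$ spans an alternating $4$-cycle, and that $r=1$ on $K$.

\medskip\noindent\textbf{Step 3: the $4$-cycle is a swap cycle.}
It suffices to find two opposite vertices of the form $i,i+1$. The other two then lie in $B(i)\setminus B(i+1)=\{i-k\}$ and $B(i+1)\setminus B(i)=\{i+k+1\}$. Note that consecutive vertices of $K$ are opposite unless a red edge joins them.

Take a maximal run of consecutive vertices in $J$. If it has length at least three, an interior vertex has only one red edge, and we are done. Otherwise let $c<c'$ be the clean vertices on either side of the run. By \eqref{eq:metric}, each vertex of the run is mapped within distance $c'-c$ of both $c$ and $c'$. So $\phi$ permutes the run.

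If the run has two vertices, they are adjacent in $x$, and we are done. If it is $\{v\}$, then by (F2) $\phi$ preserves each of the sets
\[
B(v-1)\cap B(v+1),\qquad\{v+k,v+k+1\},\qquad\{v-k-1,v-k\}.
\]
Both $B(v)$ and $N(v)=\phi^{-1}(B(v))$ consist of the first set and one element of each pair. Hence the red and blue neighbors of $v$, which are opposite, form one of these pairs.
\end{proof}

\begin{lemma}\label{lmm:number}
A graph $x\in\calX_\Delta$ has at most $\Delta/2$ clusters. If $x$ is reduced, it has at most $2\Delta/5$.
\end{lemma}

\begin{proof}
Every cluster has $r(K)\ge4$, which gives the first claim. For reduced $x$, give each vertex $v$ a charge of $r(v)$. Let each cluster of type (b) take one unit from its vertex $z$. Since $z$ determines that cluster, it gives away at most one unit. The cluster of $z$ contains $z$ and its four red neighbors, and each of these keeps at least one unit. Every cluster now has charge at least $5$, and the total charge is $2\Delta$.
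\end{proof}

We first count the functions $r$, and then the graphs with a given $r$. Write $\bar\Delta=\min\{\Delta,n\}$.

\begin{lemma}\label{lmm:r}
The graphs in $\calX_\Delta$ with at most $\gamma\Delta$ clusters have at most $C^\Delta(n/\bar\Delta)^{\gamma\Delta}$ distinct functions $r$.
\end{lemma}

\begin{proof}
Choose one root in each cluster. The number of possible root sets is at most
\[
\sum_{j\le\gamma\Delta}\binom nj\le(n/\bar\Delta)^{\gamma\Delta}(1+\bar\Delta/n)^n\le e^\Delta(n/\bar\Delta)^{\gamma\Delta}.
\]
There are at most $2\Delta$ dirty vertices, so a search from the roots along potential links finds them all with at most $76\Delta$ binary queries. The values of $r$ on them can be chosen in at most $2^{2\Delta}$ ways.
\end{proof}

\begin{lemma}\label{lmm:given}
At most $C^\Delta\bar\Delta^{2\Delta/\min\{g,5\}}$ graphs in $\calX_\Delta$ have a given function $r$.
\end{lemma}

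\begin{proof}
\textbf{Case 1: $m\ge11$.} Consider the oriented Hamiltonian cycle $\phi^{-1}(1),\dots,\phi^{-1}(n)$. Summing \eqref{eq:metric} over its steps $u\to v$ gives
\begin{equation}\label{eq:steps}
\sum\big(\min\{\|u-v\|,m\}-1\big)\le4\Delta.
\end{equation}
Let $V$ be the set of vertices within distance $1$ of a dirty vertex, so that $|V|\le6\bar\Delta$. By (F1), a vertex $u\notin V$ has neighbors $u\pm1$ on the cycle. It therefore suffices to specify the successors of the vertices in $V$.

Call a step \emph{long} if its length is at least $m$. There are at most $2^{6\Delta}$ ways to choose which vertices of $V$ make long steps. By \eqref{eq:steps} there are at most $2\Delta/5$ long steps, and each ends in $V$. The remaining steps from $V$ form a sequence of nonzero integers whose absolute values sum to at most $|V|+4\Delta\le10\Delta$. There are at most $3^{10\Delta}$ such sequences. The total is at most $C^\Delta\bar\Delta^{2\Delta/5}$.

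\medskip\noindent\textbf{Case 2: $m\le10$.} Let $H$ be $x^*$ if $g=2k$, and its complement otherwise. This is a circulant graph of degree $g\le10$. It is connected, since it contains the jump $1$ or both jumps $k+1$ and $k+2$. The edge connectivity of a connected vertex-transitive graph equals its degree \cite[Lemma 3.3.3]{GR}.

The set $R=R(x)\subset H$ has all its endpoints dirty, so it can be chosen in at most $2^{g\Delta}$ ways. By edge connectivity, $H\setminus R$ has at most $\max\{1,2\Delta/g\}$ components.

Split $\Z_n$ into single dirty vertices and maximal arcs of clean vertices. This gives $b\le4\bar\Delta$ arcs, and $\phi$ is an isometry on each. Choose their orientations, in at most $2^b$ ways. Join two arcs if an edge of $H\setminus R$ runs between them, and fix a spanning forest of the resulting graph. For each forest edge, fix a representative $uv\in H\setminus R$ and choose $\phi(u)-\phi(v)$ from its $g$ possible values. Now $\phi$ is known on each tree up to a translation.

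The translation of the first tree does not affect $x$. To place another tree, take the first unoccupied position that follows an occupied one. The vertex in that position must be an end of an arc, so it has at most $2b$ possible values. This choice places its whole tree. In all, there are at most $2^{g\Delta}(2g)^b(2b)^{2\Delta/g}\le C^\Delta\bar\Delta^{2\Delta/g}$ possibilities.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmm:count}]
Lemmas~\ref{lmm:number}--\ref{lmm:given} give (i) with $\gamma=1/2$ and (iii) with $\gamma=2/5$. A reduced $x\ne x^*$ has at least one cluster, so it has $\Delta\ge3$. For $g\ge5$, the sum in (ii) is bounded by (iii).

For $g=4$, each $R$ determines $r$, and each $r$ arises from at most $2^{4\Delta}$ sets $R$. The sum is therefore at most
\[
C^\Delta(n/\bar\Delta)^{2\Delta/5}\big(\bar\Delta^{\Delta/2}\big)^{4/5}=C^\Delta n^{2\Delta/5}.\qedhere
\]
\end{proof}

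\section{Almost exact recovery}

Let $h=\log(n/k)$. For a vertex set $S$, let $E(S)$ be the set of edges of $x^*$ that meet $S$. For $t>0$, define
\[
\Phi_n(t)=\frac1n\,\E\max_{S\subset\Z_n}\Big\{|S|-\frac1t\sum_{e\in E(S)}\min\{L_e,t\}\Big\}\ge0 .
\]
This quantity involves only the $nk$ independent copies of $X$ on the true edges. It measures how far those edges fall short of supplying $t$ units of evidence per vertex.

\begin{theorem}[Almost exact recovery]\label{thm:almost}
Let $P,Q$ be arbitrary.
\begin{itemize}
\item Let $1\le k=o(n)$. If $\Phi_n(ch)\to0$ for some constant $c>1$, then almost exact recovery is possible. Conversely, if it is possible, then $\Phi_n(h)\to0$.
\item Let $k/n$ stay in a compact subset of $(0,1/2)$. Then almost exact recovery is possible if and only if $n\alpha_n\to\infty$.
\end{itemize}
\end{theorem}

If $k/n\to1/2$, the complete graph is already an almost exact estimate. So the theorem covers every nontrivial regime of $k$. It has the following explicit consequence.

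\begin{corollary}\label{cor:KL}
Let $1\le k=o(n)$. Almost exact recovery requires
\[
\liminf_{n\to\infty}\frac{kD(P\|Q)}{\log(n/k)}\ge1 .
\]
It is possible if this limit inferior exceeds $1$ and, for every fixed $\eta\in(0,1)$,
\begin{equation}\label{eq:lln}
\Pp\{X_1+\dots+X_k\le(1-\eta)kD(P\|Q)\}\to0 .
\end{equation}
\end{corollary}

Assumption 2 of \cite{DWXY} is a lower bound on the Chernoff exponent of $X$. It makes the probability in \eqref{eq:lln} at most $\exp(-\Omega(\eta^2kD(P\|Q)))$, so the corollary applies under that assumption. Condition \eqref{eq:lln} also holds if $\mathrm{Var}(X)=o(kD(P\|Q)^2)$. For instance, for $P=\mathcal N(\theta,1)$ and $Q=\mathcal N(0,1)$, the threshold is $k\theta^2=2\log(n/k)$ for every $k=o(n)$.

In general, $D(P\|Q)$ does not determine the answer. If $k$ is fixed and each weight is erased with probability $1/2$, then $\Phi_n(h)\ge4^{-k}$, however large the divergence is.

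We need two lemmas on capped log likelihood ratios. Write $\mu(t)=\E\min\{X,t\}$.

\begin{lemma}\label{lmm:cap}
Let $t\ge3$ and $Z=\min\{X,t\}$. Then
\[
\E e^{-Z/2}\le1,\qquad\mu(t)\ge1-e^{-\alpha_n/2},\qquad t^2\,\Pp\{X>t\}\le\E Z^2\le Ct\mu(t).
\]
\end{lemma}

\begin{proof}
Let $a=\Pp\{X>t\}$. The quantity $\E[e^{-X/2};X\le t]$ is at most $e^{-\alpha_n/2}$. By Cauchy--Schwarz it is also at most $\sqrt{1-a}\le1-a/2$. Averaging the two bounds and adding $ae^{-t/2}\le a/4$ gives $\E e^{-Z/2}\le(1+e^{-\alpha_n/2})/2$. Now take expectations in $e^{-z/2}\ge1-z/2+z^2/(Ct)$, which holds for all $z\le t$.
\end{proof}

By the first inequality and Jensen's inequality, any fixed family of at most $2^n$ sets $A\subset x^*$ satisfies
\begin{equation}\label{eq:neg}
\E\max_A\Big(-\sum_{e\in A}\min\{L_e,t\}\Big)\le2n\log2\qquad(t\ge3).
\end{equation}

\begin{lemma}\label{lmm:star}
Suppose that $t\to\infty$ and that, whp, either $X_1+\dots+X_k\ge t$ or $\max_{j\le k}X_j>t$. Then $\Phi_n(t)\to0$.
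\end{lemma}

\begin{proof}
Let $Z_j=\min\{X_j,t\}$ and $T=Z_1+\dots+Z_k$. The process $\exp(-\frac12\sum_{i\le j}Z_i)$ is a nonnegative supermartingale, and so is its analogue in reverse order. By the maximal inequality, whp all initial and final partial sums exceed $-\sqrt t$. In either case of the hypothesis, $T\ge t-2\sqrt t$ whp. Also $\Pp\{T\le-u\}\le e^{-u/2}$. Hence $\E(1-T/t)_+\to0$.

Assign to each $v\in S$ the edges $\{v,v+j\}$ with $1\le j\le k$, and apply \eqref{eq:neg} to the rest of $E(S)$. This gives $\Phi_n(t)\le\E(1-T/t)_++(2\log2)/t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:KL}]
Taking $S=\Z_n$ shows that $\Phi_n(h)\ge1-kD(P\|Q)/h$, which gives necessity. For sufficiency, Lemma~\ref{lmm:star} applies with $t=ch$ for some $c>1$.
\end{proof}

\subsection{Proof of achievability for almost exact recovery}

It suffices to show that every subsequence has a further subsequence along which the minimax risk is $o(nk)$. So we may pass to subsequences freely. We again take the position map of $x^*$ to be the identity.

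For large $k$, the order of vertices within a short arc carries much entropy but affects few edges. We discard it as follows. Fix an integer $M\ge4$ and let $s=\lceil k/M\rceil$. Given a position map $\phi$ with values in $\{0,\dots,n-1\}$, define labels and a \emph{coarse graph} by
\[
\ell(v)=s\lfloor\phi(v)/s\rfloor,\qquad y=\{uv:u\ne v,\ \|\ell(u)-\ell(v)\|\le k-s+1\}.
\]
There are at most $2Me^h$ labels, and at most $3M$ of them lie within distance $k$ of a given label. If $x$ is the $2k$-NN graph of $\phi$, then $y\subset x$ and $|x\setminus y|\le2(s-1)n\le2nk/M$. Let $\calY$ be the set of coarse graphs, and let $y^*\subset x^*$ be the coarse graph of the identity.

For a level $t$ to be chosen, put $f_e=\min\{L_e,t\}$, and let $\hat y$ maximize $\sum_{e\in y}f_e$ over $\calY$. Define
\[
\Delta(y)=|x^*\setminus y|,\qquad\loss(y)=\sum_{e\in x^*\setminus y}f_e,\qquad\gain(y)=\sum_{e\in y\setminus x^*}f_e .
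\]
Since $\gain(y^*)=0$,
\begin{equation}\label{eq:basic}
\loss(\hat y)\le\gain(\hat y)+\loss(y^*).
\end{equation}
The gains are independent of the weights on $x^*$. Since $\E e^Y\le1$, they satisfy
\begin{equation}\label{eq:gain}
\Pp\{\gain(y)\ge u\}\le e^{-u}.
\end{equation}
We have $|\hat y\triangle x^*|\le2\Delta(\hat y)\le2nk$. So it is enough to prove that whp $\Delta(\hat y)=O(nk/M)$, with an implied constant independent of $M$.

The losses are controlled by a cut norm bound, of the kind used for sparse block models in \cite{GV}.

\begin{lemma}\label{lmm:uniform}
Let $\tau\ge3$, and let $A=A_n>0$ satisfy $k\tau\mu(\tau)=o(A^2)$. Then whp
\[
\sum_{e\in F}\min\{L_e,\tau\}=\mu(\tau)|F|+o(nA),
\]
uniformly over all sets $F=E(S)$ with $S\subset\Z_n$ and all sets $F=x^*\setminus y$ with $y\in\calY$.
\end{lemma}

\begin{proof}
Let $\xi_e=\min\{L_e,\tau\}-\mu(\tau)$ for $e\in x^*$, and let
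\[
\Xi=\max_{a,b\in[-1,1]^n}\Big|\sum_{uv\in x^*}\xi_{uv}(a_ub_v+a_vb_u)\Big|.
\]
The maximum is attained at one of $4^n$ pairs of sign vectors. Symmetrization, the maximal inequality for Rademacher sums, and Lemma~\ref{lmm:cap} give
\[
\E\Xi\le C\big(n\cdot nk\,\E\xi_e^2\big)^{1/2}=o(nA).
\]
Take $a=b$ to be the indicator of $\Z_n$, and then of $\Z_n\setminus S$. This bounds the sums of $\xi_e$ over $x^*$ and over $E(S)$ by $\Xi$ in absolute value.

For $y\in\calY$, give the labels $j$ independent random signs $\zeta_j$. Set $a_u=\zeta_{\ell(u)}$, and let $b_v$ be the sum of $\zeta_j$ over the labels with $\|j-\ell(v)\|\le k-s+1$. Then $|b_v|\le3M$, and the mean of $a_ub_v$ is the indicator of $uv\in y$. Hence $|\sum_{e\in x^*\cap y}\xi_e|\le3M\Xi$. Markov's inequality completes the proof.
\end{proof}

We now distinguish three cases.

\paragraph{Case 1: strong signal.} Suppose there is $t=t_n\ge3$ such that $A=k\mu(t)$ satisfies $A/(t+h)\to\infty$. Then $\log|\calY|\le n(h+\log2M)=o(nA)$. By \eqref{eq:gain}, whp all gains are at most $o(nA)$. Lemma~\ref{lmm:uniform} with $\tau=t$, together with \eqref{eq:basic}, gives $\Delta(\hat y)\le\Delta(y^*)+o(nk)$, as required.

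This proves sufficiency for linear $k$: take $t=3$ and use $\mu(3)\ge1-e^{-\alpha_n/2}$.

It also covers $k=o(n)$ when $b_n=k\mu(ch)/h\to\infty$. Take $t=h/\omega$ with $\omega=\min\{b_n,h\}^{1/2}$. By Lemma~\ref{lmm:cap},
\[
\mu(ch)\le\mu(t)+ch\,\Pp\{X>t\}=O(\omega\mu(t)),
\]
so $k\mu(t)/h\to\infty$.

\paragraph{Case 2: constant $k$.} Here a simpler estimator works. Fix $c'\in(1,c)$ and an integer $j$ with $(j+k)c'<jc$. Let $a_n=\Pp\{X<c'h/k\}$.

Choose $\lfloor n/(j+k)\rfloor$ arcs of $j$ vertices, separated by gaps of at least $k$ vertices. Each arc is met by at most $k(j+k)$ true edges, and no true edge meets two arcs. Let $S$ be the union of those arcs for which all these edges have $L_e<c'h/k$. This choice shows that $\Phi_n(ch)=\Omega(a_n^{k(j+k)})$. Hence $a_n\to0$.

The graph $\Gamma=\{e:L_e\ge c'h/k\}$ therefore misses only $o(n)$ true edges whp. It contains each other pair independently with probability at most $e^{-c'h/k}$. Let $\hat x\in\calX$ maximize $|x\cap\Gamma|$. If $\hat x\in\calX_\Delta$, then at least $\Delta-o(n)$ of its blue edges lie in $\Gamma$.

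List the vertices of a graph in $\calX_\Delta$ by position. All but $k+\Delta/k$ of them have a true neighbor among the preceding $k$ vertices, and so have at most $2k^2$ possible values. Thus $|\calX_\Delta|\le2^n(2k^2)^nn^{k+\Delta/k}$. A union bound over these graphs and the subsets of their blue edges shows that, for each fixed $\delta>0$,
\[
\Pp\{|x^*\setminus\hat x|\ge\delta n\}\le o(1)+\sum_{\delta n\le\Delta\le kn}e^{-(c'-1)h\Delta/k+o(nh)}\to0 .
\]

\paragraph{Case 3: $k\to\infty$, $k=o(n)$, and $k\mu(ch)\le bh$ for a constant $b$.} We use $\hat y$ with $t=ch$.

\medskip\noindent\textbf{Step 1: separating the heavy edges.}
For $3\le\tau\le t$, call a true edge \emph{heavy} if $L_e>\tau$. By Lemma~\ref{lmm:cap}, this has probability $a\le Cbh/(k\tau)$. Let $S$ be the set of vertices that lie on no heavy edge.

A true edge $e$ belongs to $E(S)$ exactly when $L_e\le\tau$ and one of its ends has no other heavy edge. The latter event is independent of $L_e$ and has probability at most $2(1-a)^{2k-1}$. Since $\E[X;X\le\tau]\le\mu(\tau)$ and $\mu(\tau)\ge0$,
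\[
\Phi_n(t)\ge(1-a)^{2k-1}\big(1-a-2k\mu(\tau)/t\big).
\]
For $\tau=\eta h$ with fixed $\eta\in(0,1)$, we have $ka=O(1)$. So $\Phi_n(t)\to0$ forces $k\mu(\eta h)\ge h/2$ for all large $n$. By a diagonal argument there is $\omega\to\infty$, with $\omega\le\min\{\sqrt h,\log k\}$, such that
\[
\tau=h/\omega\quad\text{satisfies}\quad h/2\le k\mu(\tau)\le bh\quad\text{and}\quad ka=O(\omega).
\]

Fix this $\tau$, and let $\Gamma$ be the graph of heavy edges. Whp $|\Gamma|\le n\omega^2$. For each fixed $j$, the expected number of $j$-cycles in $\Gamma$ is at most $n(2k)^{j-1}a^j=o(n)$. There are at most $n/j$ disjoint cycles longer than $j$. Hence whp every family of vertex-disjoint cycles in $\Gamma$ has $o(n)$ members.

\medskip\noindent\textbf{Step 2: bounding the gain.}
For $y\in\calY$, call a vertex \emph{anchored} if its degree in $x^*\cap y$ is at least $k/M$. View $\Gamma\cap y$ as a graph on all $n$ vertices, and call a component \emph{free} if it has no anchored vertex. Let $\kappa(y)$ be the number of free components. We claim that, given $\Gamma$ with $|\Gamma|\le n\omega^2$,
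\begin{equation}\label{eq:entropy}
|\{y\in\calY:\kappa(y)=j\}|\le e^{jh+o(nh)}\quad\text{uniformly in }j .
\end{equation}

For each $y$ there is a set $U$ of $o(n)$ vertices such that every anchored vertex outside $U$ has at least $k/(2M\omega)$ neighbors in $U$ in the graph $x^*\cap y$. To obtain $U$, sample each vertex with probability $1/\omega$, and then add the anchored vertices that violate the requirement. By Chebyshev's inequality, the expected size is at most $n(1/\omega+4M\omega/k)=o(n)$.

We specify a labeling that defines $y$ in four stages.
\begin{enumerate}
\item Choose $U$, the set of anchored vertices, and one root in each free component. There are at most $8^n$ choices.
\item Label $U$ and the roots. There are at most $(2Me^h)^{j+o(n)}$ choices.
\item Label each anchored $v\notin U$. It has at most $2k$ true neighbors in $U$, and its label is within distance $k$ of the labels of at least $k/(2M\omega)$ of them. By double counting, it has at most $12M^2\omega$ possible labels.
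\item Attach the remaining vertices to labeled ones by a forest in $\Gamma\cap y$. Their parents can be chosen in at most $\prod_v(1+\deg_\Gamma v)\le(1+2\omega^2)^n$ ways. Given the label of its parent, a vertex has at most $3M$ possible labels.
\end{enumerate}
Since $\log\omega=o(h)$, this proves \eqref{eq:entropy}. By \eqref{eq:gain} and a union bound, whp
\begin{equation}\label{eq:gainbound}
\gain(y)\le h\kappa(y)+o(nh)\quad\text{for all }y\in\calY .
\end{equation}

\medskip\noindent\textbf{Step 3: bounding the loss.}
For $e\in x^*$, write $f_e=f'_e+f''_e$ with $f'_e=\min\{L_e,\tau\}$. Then $0\le f''_e\le t$, and $f''_e$ vanishes outside $\Gamma$. Lemma~\ref{lmm:uniform} applies with $A=h$. Thus whp, for all $y$,
\begin{equation}\label{eq:loss1}
\loss(y)\ge\frac{h}{2k}\Delta(y)-o(nh).
\end{equation}

For a second bound, let $S$ be the union of the free components that are trees. By Step 1 their number is $\kappa'=\kappa(y)-o(n)$. No vertex of $S$ is anchored, so $\Delta(y)\ge|E(S)|-nk/M$. Lemma~\ref{lmm:uniform} gives
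\[
\sum_{x^*\setminus y}f'_e\ge\sum_{E(S)}f'_e-\frac{bnh}{M}-o(nh).
\]
Exactly $|S|-\kappa'$ heavy edges of $E(S)$ belong to $y$, so
\[
\sum_{x^*\setminus y}f''_e\ge\sum_{E(S)}f''_e-t(|S|-\kappa').
\]
Finally, $\Phi_n(t)\to0$ and Markov's inequality show that whp $\sum_{E(S)}f_e\ge t|S|-o(nh)$ for all $S$ simultaneously. Combining the three estimates,
\begin{equation}\label{eq:loss2}
\loss(y)\ge ch\,\kappa(y)-\frac{bnh}{M}-o(nh).
\end{equation}

The variable $\loss(y^*)$ has mean at most $2bnh/M$, and variance $O(nh^2)$ by Lemma~\ref{lmm:cap}. Average \eqref{eq:loss2} and \eqref{eq:loss1} with weights $1/c$ and $1-1/c$, and insert the result and \eqref{eq:gainbound} into \eqref{eq:basic}. We obtain, whp,
\[
\Big(1-\frac1c\Big)\frac h{2k}\,\Delta(\hat y)\le\frac{3bnh}{M}+o(nh).
\]
So $\Delta(\hat y)=O(nk/M)$, which completes the proof of achievability.\qed

\subsection{Information-theoretic lower bound for almost exact recovery}

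\paragraph{The case $k=o(n)$.} We use a change of measure in the style of the converse of Verd\'u and Han \cite{VH}. Suppose that almost exact recovery is possible, and let $\lambda=k\,\Pp\{X>h\}$. Along any subsequence with $\lambda\to\infty$, Lemma~\ref{lmm:star} already gives $\Phi_n(h)\to0$. So assume that $\lambda$ is bounded.

Let $x^*$ have a uniformly random position map, with inverse $\sigma$. Projecting an estimator onto $\calX$ at most doubles its error. Hence there are an estimator $\hat x\in\calX$ and $\epsilon\to0$ such that whp $|x^*\setminus\hat x|\le\epsilon nk$. Call this event $\mathcal G$. For a set $S$ of positions, put
\[
F_S=\sum_{e\in E(\sigma(S))}\min\{L_e,h\}.
\]

Fix $S$ and condition on the restriction of $\sigma$ to $S^c$. This determines $U=\sigma(S)$, and leaves $|S|!\ge n^{|S|}e^{-n}$ equally likely extensions. Define a measure $Q'$ by $dQ'=\max\{dQ,e^{-h}dP\}$. Its mass is at most $1+\lambda/n$, and
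\[
\frac{dQ}{dQ'}\le1,\qquad\frac{dP}{dQ'}(w_e)=e^{\min\{L_e,h\}}.
\]
Let $\nu$ be the product measure that uses $Q'$ on pairs meeting $U$ and the true law on all other pairs. It does not depend on the extension, and its mass is at most $e^{\lambda n}$. For each extension, the law of $w$ has density at most $e^{F_S}$ with respect to $\nu$.

For fixed $w$, we count the extensions for which $\mathcal G$ holds by listing $\sigma(1),\dots,\sigma(n)$ in order. At all but $k+2\epsilon n$ positions, the next vertex is adjacent in $\hat x$ to at least $k/2$ of the preceding $k$ vertices. Such a vertex has at most $4k$ possible values. Any other vertex has at most $n=ke^h$. The count is therefore at most
\[
2^n(4k)^{|S|}e^{h(k+2\epsilon n)}=k^{|S|}e^{o(nh)}.
\]
Consequently, for fixed $\delta>0$,
\[
\Pp\big(\mathcal G\cap\{F_S\le h(|S|-\delta n)\}\big)\le e^{h(|S|-\delta n)}\,(k/n)^{|S|}\,e^{o(nh)}=e^{-\delta nh+o(nh)} .
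\]
A union bound over the $2^n$ sets $S$ shows that $Z=\max_S(|S|-F_S/h)$ is less than $\delta n$ whp. Also $Z\le n+\max_S(-F_S)/h$, so \eqref{eq:neg} gives $\Phi_n(h)=\E Z/n\le\delta+o(1)$. Since $\delta$ is arbitrary, $\Phi_n(h)\to0$.

\paragraph{The case of linear $k$.} Here $m=\min\{2k+1,n-2k-1\}=\Omega(n)$, and we use Assouad's argument. For $1\le i\le j=\lfloor m/4\rfloor$, exchange the positions of $i$ and $i+\lfloor n/2\rfloor$ according to independent fair bits.

The set $B(i)\triangle B(i+\lfloor n/2\rfloor)$ has $2m$ elements, of which at least $m$ are never moved. For each such vertex $v$, deciding whether $iv\in x^*$ is equivalent to guessing the $i$th bit. Given the other bits, the two possible laws of $w$ differ on at most $2n$ pairs. Their Hellinger affinity is thus at least $e^{-n\alpha_n}$, and by Le Cam's inequality every guess errs with probability at least $e^{-2n\alpha_n}/4$.

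The risk is therefore at least $jm\,e^{-2n\alpha_n}/4$. This is $o(nk)$ only if $n\alpha_n\to\infty$.\qed

\section{Discussion}

The two recovery problems depend on $k$ in different ways. Exact recovery is decided by $n$ tests of four weights each, as long as the graph and its complement both have degree at least four. Almost exact recovery asks only for positions on the scale $k$, so its cost per vertex falls from $\log n$ to $\log(n/k)$.

Some finer questions are not settled here. For $g=4$, Theorem~\ref{thm:exact} gives the error probability only up to constant factors, and Remark~\ref{rmk:range} shows that the formula $e^{-n\rho_n}$ can fail. We do not determine the exact recovery threshold for $n=2k+4$, where the complement is a cubic graph. For $k=o(n)$, Theorem~\ref{thm:almost} locates the threshold to first order and does not describe the critical window. Finally, we make no claim about polynomial-time algorithms.

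\end{document}
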